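\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarks=false]{hyperref}

\def\O{{\mathcal{O}}}
\def\Z{{\mathbb{Z}}}
\def\Q{{\mathbb{Q}}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Iitaka's conjecture $C_{3,1}$ and the Cartier operator]
{A note on Iitaka's conjecture $C_{3,1}$ and the Cartier operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \emph{Mathematics Subject Classification}: 14E05, 14E30, 14G17.}
\thanks{\emph{Keywords}: Kodaira dimension; positive characteristic; Cartier operator; valuation.}

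\begin{abstract}
Let $(X,\Delta)$ be a $\Q$-factorial projective klt 3-fold in characteristic $p>5$, fibered over a curve $Y$, with $K_X+\Delta$ relatively big. We give a short proof of Lei Zhang's inequality
$$\kappa(X,K_X+\Delta)\ge 2+\kappa(Y).$$
After passing to the relative log canonical model, the argument is elementary and works in all dimensions and for all $p>0$.
\end{abstract}
\maketitle

\section{Introduction}

We work over an algebraically closed field $k$ of characteristic $p>0$. A projective morphism of varieties $f:X\to Y$ is called a \emph{fibration} if $f_*\O_X=\O_Y$, and its generic fiber is written $X_\eta$. For a $\Q$-Cartier $\Q$-divisor $D$ on a normal projective variety $X$, the Iitaka dimension $\kappa(X,D)$ is the largest dimension of the image of $X$ under a linear system $|mD|$ with $m>0$, or $-\infty$ if all these systems are empty. For regular $X$ we put $\kappa(X)=\kappa(X,K_X)$.

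The following problem goes back to Iitaka.

\begin{conj}[$C_{n,m}$]
For a fibration $f:X\to Y$ of smooth projective varieties of dimensions $n$ and $m$, one has $\kappa(X)\ge\kappa(X_\eta)+\kappa(Y)$.
\end{conj}

In characteristic zero, Koll\'ar \cite{Kol87} settled the case of fibers of general type. In characteristic $p$ the conjecture fails in general \cite{CEKZ21}. The positive results closest to this note concern
\begin{itemize}
\item[(i)] $C_{3,1}$ for $p>5$, with smooth geometric generic fiber (\cite{Ej17,EZ18});
\item[(ii)] $C_{3,1}$ for $p>5$, with $K_{X_\eta}$ big (\cite{Zha17}, extended in \cite{Zha20});
\item[(iii)] $C_{n,1}$ when $K_{X_\eta}$ is ample or, more generally, when the canonical ring of $X_\eta$ is finitely generated and Frobenius stable in large degrees (\cite{Ej19}).
\end{itemize}

Our purpose is to simplify the proof of the theorem behind (ii).

\begin{thm}[Zhang \cite{Zha17}]\label{mth}
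Suppose $p>5$. Let $(X,\Delta)$ be a $\Q$-factorial projective klt pair of dimension three, and let $f:X\to Y$ be a fibration onto a smooth projective curve. If $K_X+\Delta$ is $f$-big, then
$$\kappa(X,K_X+\Delta)\ge 2+\kappa(Y).$$
\end{thm}

Passing to the relative log canonical model reduces it to the next statement, in which the dimension and the prime $p$ are arbitrary.

\begin{thm}\label{nefth}
Let $(X,\Delta)$ be a projective lc pair of dimension $n$, and let $f:X\to Y$ be a fibration onto a smooth projective curve. If $K_X+\Delta$ is nef and $f$-ample, then
$$\kappa(X,K_X+\Delta)\ge n-1+\kappa(Y).$$
\end{thm}

The essential case is that of an elliptic curve $Y$. The direct images of the multiples of $K_X+\Delta$ then contain large subsheaves built from line bundles of degree zero, and one has to prove that these line bundles are torsion.

Two methods have been used for this. Ejiri \cite{Ej17} obtains relations among the line bundles from trace maps of Frobenius; see also \cite{Ej19,FZ26}. This requires surjectivity of the trace, which can fail for a klt pair because such a pair need not be $F$-pure. Zhang \cite{Zha17}, following \cite{EZ18}, builds an auxiliary dlt pair on a log resolution, takes its minimal model, and applies adjunction and abundance for lc surfaces to two boundary components. A further minimal model, over the base of an Iitaka fibration, is used to pass from $\kappa\ge1$ to $\kappa\ge2$. The later proof in \cite{Zha20} retains the adjunction method. The elliptic case also follows from Xu's abundance theorem in numerical dimension two \cite{Xu23}, which is a deeper result.

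We argue differently. A homomorphism $\xi:\Pic^0(Y)\to\Q$ assigns a weight to each of the line bundles, and the weights define a valuation $v$ on rational pluricanonical forms. The Cartier operator $C$ divides weights by $p$. A logarithmic form $\theta$ satisfies $C\theta=\theta$, so $v(\theta)\ge v(\theta)/p$, that is, $v(\theta)\ge0$. The definition of log canonicity, applied to a single divisor, then shows that all weights are nonnegative. As $\xi$ is arbitrary, the line bundles are torsion.

Minimal model theory thus enters only once, through the three theorems with which the proof in \cite{Zha17} also starts. After that we need no resolution of singularities, adjunction, abundance, numerical dimension or theory of $F$-singularities. The weak positivity theorem quoted in \cite{Zha17} is replaced by Lemma \ref{pos}, which we deduce from Serre vanishing.

Several ingredients are borrowed. The reduction to torsion line bundles is that of \cite{Ej17,EZ18,Zha17}, and the idea that a Frobenius trace constrains points of $\Pic^0$ appears in \cite{HP16,Ej17}. Lemma \ref{pos} combines known devices: the image of the absolute trace \cite{Zha20}, regularity of Frobenius pushforwards \cite{Kee08}, and \'etale covers of large degree \cite{Ej19,FZ26}. The link between log discrepancies and the action of Cartier-type maps on valuations is studied in \cite{Can17}. What appears to be new is the valuation argument in Steps 3 and 4 of Section \ref{sec:proof}.

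\medskip
\textbf{Notation and Conventions:} A \emph{pair} $(X,\Delta)$ is a normal variety $X$ with an effective $\Q$-divisor $\Delta$ such that $K_X+\Delta$ is $\Q$-Cartier. It is \emph{lc} (resp.\ \emph{klt}) if the discrepancy $a(E,X,\Delta)$ is $\ge-1$ (resp.\ $>-1$) for each prime divisor $E$ on each normal birational model of $X$. The absolute Frobenius morphism of any scheme is denoted by $F$. For a sheaf $V$ on a curve, $V_\eta$ is its generic stalk.

\section{Preliminaries}

\subsection{Minimal models of 3-folds}

\begin{thm}\label{mmp}
Suppose $p>5$. Let $(X,\Delta)$ be a $\Q$-factorial projective klt pair of dimension three and $X\to Y$ a fibration.

\textup{(1) (\cite[Theorem 1.2]{Bir16})} If $K_X+\Delta$ is pseudo-effective over $Y$, there is a log minimal model of $(X,\Delta)$ over $Y$.

\textup{(2) (\cite[Theorem 1.1]{BW17})} If $K_X+\Delta$ is not nef, it has negative degree on some rational curve.

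\textup{(3) (\cite[Theorem 1.4]{Bir16}, \cite[Theorem 1.2]{BW17})} If $K_X+\Delta$ is nef and big over $Y$, it is semi-ample over $Y$.
\end{thm}

\begin{cor}\label{red}
Theorem \ref{nefth} implies Theorem \ref{mth}.
\end{cor}

\begin{proof}
We may assume $g(Y)\ge1$. By (1), replace $(X,\Delta)$ with a log minimal model over $Y$. This preserves the hypotheses and $\kappa(X,K_X+\Delta)$. Every rational curve on $X$ lies in a fiber, so $K_X+\Delta$ is nef by (2). By (3) there is a birational morphism $\varphi:X\to X'$ over $Y$ with $K_X+\Delta=\varphi^*(K_{X'}+\Delta')$, where $\Delta'=\varphi_*\Delta$ and $K_{X'}+\Delta'$ is ample over $Y$. The pair $(X',\Delta')$ is klt and $K_{X'}+\Delta'$ is nef, so Theorem \ref{nefth} applies.
\end{proof}

\subsection{Fibrations over curves and coverings}\label{basic}
Let $f:X\to Y$ be a fibration from a normal projective variety onto a smooth projective curve, and put $K=k(X)$. We use three standard facts.

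(a) The field $k(Y)$ is algebraically closed in $K$, and $K/k(Y)$ is separable \cite[Lemma 7.2]{Bad01}. Hence $K\otimes_{k(Y)}k'$ is a field for each finite extension $k'/k(Y)$. Taking $k'=k(Y)^{1/p^e}$ shows that $k(Y)$-linearly independent elements of $K$ have $k(Y)$-linearly independent $p^e$-th powers.

(b) If $D$ is nef and $f$-ample and $y\in Y$ is a closed point, then $D+f^*y$ is ample. Indeed, $N(D+f^*y)=(D+Nf^*y)+(N-1)D$, and the first term is ample for $N\gg0$.

(c) If $\rho:X'\to X$ is a finite surjective morphism of normal varieties and $L$ is Cartier, then $\kappa(X',\rho^*L)=\kappa(X,L)$ (cf.\ \cite[Theorem 10.5]{Iit82}). Indeed, taking characteristic polynomials over $K$ shows that the section ring of $\rho^*L$ is integral over that of $L$.

\subsection{Vector bundles on elliptic curves}
Let $Y$ be an elliptic curve and $\xi:\Pic^0(Y)\to\Q$ a homomorphism of abstract groups. We say that a vector bundle has \emph{weight} $a$ if it is an iterated extension of line bundles $P\in\Pic^0(Y)$ with $\xi(P)=a$. Such a bundle is semistable of degree zero. The zero bundle has every weight.

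\begin{lem}\label{ell}
Let $A$ be a semistable bundle of degree zero on $Y$.

\textup{(1)} We have $A=\bigoplus_{a\in\Q}A_a$ with $A_a$ of weight $a$. Any map between bundles of different weights is zero.

\textup{(2)} If $A$ and $B$ have weights $a$ and $b$, then $A\otimes B$ has weight $a+b$ and $F_*A$ has weight $a/p$.

\textup{(3)} If for every $\xi$ we have $A_a=0$ for all $a<0$, then $A$ becomes trivial after pullback by an isogeny.
\end{lem}

\begin{proof}
The indecomposable summands of $A$ have degree zero. So by Atiyah \cite[Theorem 5]{Ati57}, $A=\bigoplus_iP_i\otimes U_i$, where $P_i\in\Pic^0(Y)$ and $U_i\neq0$ is an iterated extension of copies of $\O_Y$. There is no nonzero map between non-isomorphic line bundles of degree zero, and (1) follows.

In (2), the claim on tensor products is clear. The fiber product of $F:Y\to Y$ with itself is the $(p-1)$-th infinitesimal neighborhood of the diagonal in $Y\times Y$. The powers of the ideal of the diagonal therefore filter $F^*F_*A$ with quotients $A\otimes\omega_Y^i\cong A$, $0\le i<p$. Thus $F^*F_*A$ has weight $a$. In particular it is semistable of degree zero, and hence so is $F_*A$. Since $F^*$ multiplies weights by $p$, (1) shows that $F_*A$ has weight $a/p$.

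In (3), each $P_i$ is torsion, since otherwise we could choose $\xi$ with $\xi(P_i)=-1$. Pullback by the isogeny $[N]$ acts as multiplication by $N$ on both $\Pic^0(Y)$ and $H^1(Y,\O_Y)$. In particular $[p]^*$ splits every extension of trivial bundles, so by induction on the rank a power of $[p]$ trivializes $U_i$. Hence $[N]^*A$ is trivial for sufficiently divisible $N$.
\end{proof}

\subsection{The Cartier operator and positivity}
Let $X$ be a normal variety of dimension $n$ with function field $K$. Put $\Omega=\bigwedge^n\Omega_{K/k}$, a one-dimensional $K$-vector space. The Cartier operator $C:\Omega\to\Omega$ is an additive map which preserves regular forms on smooth varieties and satisfies
$$C(h^p\alpha)=h\,C(\alpha),\qquad
C\Big(\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_n}{x_n}\Big)=\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_n}{x_n}$$
for $h,x_i\in K^*$ and $\alpha\in\Omega$; see \cite[\S1.3]{BK05}. Its iterates give generically surjective $\O_X$-linear maps $C^e:F^e_*\omega_X\to\omega_X$, where $\omega_X=\O_X(K_X)$.

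\begin{lem}\label{pos}
Let $f:X\to Y$ be a fibration from a normal projective $n$-fold onto a smooth projective curve of genus at least one. Let $L$ be a nef and $f$-ample Cartier divisor which is very ample on $X_\eta$, and let $j>n$ be an integer. Then $f_*\omega_X(jL)$ has a nonzero subsheaf $W$ such that $\chi(Y,W)\ge0$ and the ratios of nonzero elements of $W_\eta$ generate the field $K$ over $k(Y)$.
\end{lem}

\begin{proof}
Write $q=p^e$ and $U_e=f_*\omega_X(qjL)$. We show that for $e\gg0$ one can take for $W$ the image of
$$C^e:F^e_*U_e\longrightarrow f_*\omega_X(jL).$$

By Serre vanishing, $H^i(X_\eta,\omega_X(q(n-i)L))=0$ for $0<i\le n-1$ and $e\gg0$. So the restriction of $F^e_*(\omega_X(qnL))$ to $X_\eta$ is $0$-regular with respect to $L$ in the sense of Castelnuovo--Mumford, and hence globally generated. Therefore $C^e(s)\ne0$ for some $s\in H^0(X_\eta,\omega_X(qnL))$. For every $h\in H^0(X_\eta,(j-n)L)$ we have $h\,C^e(s)=C^e(h^qs)\in W_\eta$. As $(j-n)L$ is very ample on $X_\eta$, this proves the claim on ratios.

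Independently of $e$, fix a connected \'etale cover $\pi:Y'\to Y$ of degree $d>\rank f_*\omega_X(jL)$; one exists because $g(Y)\ge1$. Let $\rho$ and $f'$ be the projections of $X\times_YY'$ to $X$ and $Y'$, and let $y\in Y'$ be a closed point. The divisor $H=j\rho^*L+f'^*y$ is ample by \ref{basic}(b). Since $F^e_*$ commutes with \'etale pullback,
$$(\pi^*F^e_*U_e)(y)\cong F^e_*f'_*\big((\rho^*\omega_X)(qH)\big).$$
For $e\gg0$ this sheaf has $H^1=0$, by Serre vanishing and the Leray spectral sequence. As $Y'$ is a curve, its quotient $(\pi^*W)(y)$ has $H^1=0$ too. Thus
$$0\le\chi\big(Y',(\pi^*W)(y)\big)=d\,\chi(Y,W)+\rank W.$$
Since $\rank W<d$, the integer $\chi(Y,W)$ is nonnegative.
\end{proof}

\section{Proof of Theorems \ref{mth} and \ref{nefth}}\label{sec:proof}

By Corollary \ref{red} it suffices to prove Theorem \ref{nefth}. Put $D=K_X+\Delta$. There is nothing to prove if $g(Y)=0$ or if $D$ is big. So we assume that $g(Y)\ge1$ and $D$ is not big, and we show that $g(Y)=1$ and $\kappa(X,D)\ge n-1$.

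Fix an integer $r>0$ such that $L=rD$ is Cartier and very ample on $X_\eta$. For $l\ge0$ put
$$V_l=f_*\O_X(\lfloor lD\rfloor),$$
where $\O_X(\lfloor lD\rfloor)$ is the sheaf of rational forms $s\in\Omega^{\otimes l}$ with $\dv(s)+l\Delta\ge0$.

\medskip
\underline{Step 1:} \emph{No subsheaf of $V_l$ has positive degree.}

Suppose that $U\subseteq V_l$ has positive degree, and fix a closed point $y\in Y$. By Riemann--Roch, $(F^{e*}U)(-y)$ has a nonzero section for $q=p^e\gg0$. The map $F^{e*}V_l\to V_{ql}$ induced by $s\mapsto s^q$ is injective by \ref{basic}(a). So $qlD-f^*y$ is $\Q$-linearly equivalent to an effective divisor. Adding the ample divisor $D+f^*y$ shows that $D$ is big, a contradiction.

Consequently every subsheaf of $V_l$ of degree zero is semistable, and the image of any map from a semistable bundle of degree zero to $V_l$ has degree zero. In particular, a sum of two subsheaves of degree zero has degree zero. So $V_l$ has a largest subsheaf $A_l$ of degree zero (possibly $0$), and
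\begin{equation}\label{univ}
\text{every map from a semistable bundle of degree zero to $V_l$ lands in $A_l$.}
\end{equation}
Put $R_l=(A_l)_\eta\subseteq\Omega^{\otimes l}$. Note that $R_0=k(Y)$.

\medskip
\underline{Step 2:} \emph{The curve $Y$ is elliptic. For $l\in\Z$, every nonzero element of $\Omega^{\otimes l}$ is a ratio $s/u$ with $s\in R_{j+l}$ and $u\in R_j$, for some $j$ divisible by $r$.}

For $j>n$, Lemma \ref{pos} gives $W\subseteq f_*\omega_X(jL)\subseteq V_{jr+1}$ with
$$0\le\chi(Y,W)=\deg W+(1-g(Y))\rank W.$$
By Step 1 this forces $g(Y)=1$ and $\deg W=0$. Hence $W\subseteq A_{jr+1}$. Taking $j=n+1$ and $j=n+2$, and writing $m=(n+1)r+1$, we find that $R_m$ and $R_{m+r}$ are nonzero and that
\begin{equation}\label{gen}
\text{the ratios of nonzero elements of $R_m$ generate $K$ over $k(Y)$.}
\end{equation}

By Lemma \ref{ell} and \eqref{univ} we have $R_lR_{l'}\subseteq R_{l+l'}$. So the ratios $s/u$ with $s$ and $u\ne0$ in a common $R_j$ form a field, which is $K$ by \eqref{gen}. The integers $l$ for which one, and hence every, nonzero element of $\Omega^{\otimes l}$ has the form $s/u$ with $s\in R_{j+l}$ and $u\in R_j$ make up a subgroup of $\Z$. It contains the coprime integers $m$ and $m+r$, so it is $\Z$. Multiplying $s$ and $u$ by $u^{r-1}$ makes $j$ divisible by $r$.

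\medskip
\underline{Step 3:} \emph{Each homomorphism $\xi:\Pic^0(Y)\to\Q$ defines a valuation $v$ on rational pluricanonical forms, and $v(\theta)\ge0$ for every $\theta\in\Omega$ with $C\theta=\theta$.}

Decompose $A_l$ by weights as in Lemma \ref{ell}, and let $R_l=\bigoplus_aR_{l,a}$ be the induced decomposition of $k(Y)$-vector spaces. By that lemma, $R_{l,a}R_{l',a'}\subseteq R_{l+l',a+a'}$. For $s=\sum_as_a\in R_l$ put
$$v(s)=\min\{a\mid s_a\ne0\},\qquad v(0)=\infty.$$
Then $v(ss')=v(s)+v(s')$, and $v(s+s')\ge\min\{v(s),v(s')\}$ when $s,s'$ lie in the same $R_l$. By Step 2, the rule $v(s/u)=v(s)-v(u)$ extends $v$ to all the spaces $\Omega^{\otimes l}$, with the same properties. On $K=\Omega^{\otimes0}$ it is a valuation which is trivial on $k(Y)$.

Let $j\ge0$ be divisible by $r$. Define $C:\Omega^{\otimes(pj+1)}\to\Omega^{\otimes(j+1)}$ by
$$C(u^p\alpha)=u\,C(\alpha)\qquad(0\ne u\in\Omega^{\otimes j},\ \alpha\in\Omega).$$
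This does not depend on the choice of $u$. On the smooth locus of $X$, take for $u$ a local generator of $\O_X(jD+\lfloor\Delta\rfloor)$. A local section of $\O_X(\lfloor(pj+1)D\rfloor)$ is then $u^p\alpha$ with $\alpha$ regular, and $u\,C(\alpha)$ is a section of $\O_X(\lfloor(j+1)D\rfloor)$. Since $X$ is normal, we get an $\O_Y$-linear map
$$C:F_*V_{pj+1}\to V_{j+1}.$$
By Lemma \ref{ell} and \eqref{univ}, it sends $R_{pj+1,a}$ into $R_{j+1,a/p}$. Therefore
\begin{equation}\label{key}
v(Cs)\ge v(s)/p\qquad\text{for all }s\in R_{pj+1}.
\end{equation}

Now let $0\ne\theta\in\Omega$ satisfy $C\theta=\theta$, and write $\theta=s/u$ as in Step 2. Then $u^p\theta=u^{p-1}s$ lies in $R_{pj+1}$, and $C(u^p\theta)=u\theta$. So \eqref{key} gives $v(u)+v(\theta)\ge v(u)+v(\theta)/p$, that is, $v(\theta)\ge0$.

\medskip
\underline{Step 4:} \emph{We have $v(s)\ge0$ for all $s\in R_m$.}

We first describe $v$ on $K$. Call $h\in K^*$ \emph{homogeneous} if $h=s/u$ with $s\in R_{l,a}$ and $u\in R_{l,b}$ for some $l,a,b$. The homogeneous elements form a multiplicative group. Those with $v(h)=0$, together with $0$, form a subfield $K_0\supseteq k(Y)$. By \eqref{gen}, $K$ is generated over $k(Y)$ by finitely many homogeneous elements $h_i$. The numbers $v(h_i)$ generate a cyclic subgroup of $\Q$; choose a Laurent monomial $t$ in the $h_i$ such that $v(t)\ge0$ generates it. Each $h_i$ is a power of $t$ times an element of $K_0$, so
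$$K=K_0(t).$$

Let $0\ne s\in R_m$. It suffices to find $\theta=\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_n}{x_n}\ne0$ with $v(s/\theta^m)\ge0$, for then Step 3 gives
$$v(s)=v(s/\theta^m)+m\,v(\theta)\ge0.$$

If $v(t)=0$, then $K=K_0$ and $v$ is trivial on $K$. Any separating transcendence basis $x_1,\dots,x_n$ of $K/k$ will do.

If $v(t)>0$, then, since $v$ is trivial on $K_0$, the element $t$ is transcendental over $K_0$ and $v|_K$ is $v(t)$ times the $t$-adic valuation. Take $x_1=t$, and let $x_2,\dots,x_n$ be a separating transcendence basis of the finitely generated extension $K_0/k$. Choose a smooth variety $Z$ with function field $K_0$. Then $\mathbb A^1\times Z$ is birational to $X$, and its divisor $E=\{t=0\}$ satisfies
$$v|_K=v(t)\ord_E,\qquad \ord_E(\theta)=-1.$$
The center of $E$ on $X$ dominates $Y$, because $k(Y)\subseteq K_0$. The $\Q$-Cartier divisor $\dv(s)+m\Delta$ is effective on $X_\eta$, so its pullback to a normal model containing the generic point of $E$ has nonnegative coefficient along $E$. This coefficient is $\ord_E(s)-m\,a(E,X,\Delta)$. As $(X,\Delta)$ is lc,
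$$\ord_E(s)\ge m\,a(E,X,\Delta)\ge-m=\ord_E(\theta^m).$$
Hence $v(s/\theta^m)\ge0$, as required.

\medskip
\underline{Step 5:} \emph{Conclusion.}

By Step 4, $A_m$ has no nonzero summand of negative weight, for any $\xi$. So Lemma \ref{ell}(3) gives an isogeny $\pi:Y'\to Y$ such that $\pi^*A_m$ is trivial. Let $s_1,\dots,s_N$ be a basis of its global sections. By \ref{basic}(a), $K'=K\otimes_{k(Y)}k(Y')$ is a field. Let $\rho:X'\to X$ be the normalization of $X$ in $K'$; it factors through $X\times_YY'$.

The $s_i$ form a $k(Y')$-basis of $R_m\otimes_{k(Y)}k(Y')$, so by \eqref{gen} the ratios $s_i/s_1$ generate $K'$ over $k(Y')$. In particular, $n-1$ of these ratios are algebraically independent over $k$. The powers $s_i^r$ are global sections of $\O_{X'}(m\rho^*L)$. By \ref{basic}(c) we conclude that
$$\kappa(X,D)=\kappa(X',\rho^*L)\ge n-1=n-1+\kappa(Y).$$
This proves Theorem \ref{nefth}, and with it Theorem \ref{mth}. \qed

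\begin{rem}
Log canonicity was used only in the last inequality of Step 4, and it cannot be omitted from Theorem \ref{nefth}. Let $Y$ be an elliptic curve with a non-torsion $P\in\Pic^0(Y)$, and let $S_0,S_\infty$ be the two disjoint sections of $X=\mathbb P(\O_Y\oplus P)$ given by the summands. For $\Delta=2S_0+S_\infty$, the divisor $K_X+\Delta\sim S_0$ is nef and $f$-ample, but has Iitaka dimension $0$.
\end{rem}

\end{document}
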